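# A short proof of the convergence rate in the α-stable central limit theorem under sublinear expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Jiang and Liang proved a Berry–Esseen bound for the α-stable central limit theorem under sublinear expectation, 1 < α < 2, by analysing a monotone scheme for a nonlinear integro-differential equation. We derive their theorem from two short lemmas: a smoothing inequality for sublinear convolution operators and a one-step estimate. The proof uses no viscosity solutions, no comparison principle, no time regularity and no truncation of the summands. It needs fewer hypotheses, and it gives an exponent that is at least as large as theirs and is optimal under their hypotheses.

## 1. Setting and results

### The limit

Fix $\alpha\in(1,2)$ and a nonempty bounded Borel set $K\subset[0,\infty)^2$. For $k=(k_-,k_+)\in K$ put
$$
\nu_k(dz)=\big(k_-\mathbf 1_{z<0}+k_+\mathbf 1_{z>0}\big)\,|z|^{-1-\alpha}\,dz,
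\qquad \kappa=\sup_{k\in K}(k_-+k_+).
$$
Let $X$ be the canonical process on the space of càdlàg paths starting at $0$. Let $\mathfrak P$ be the set of laws under which $X$ is a purely discontinuous martingale whose jump measure has compensator $\nu_{k_s}(dz)\,ds$ for some predictable $K$-valued process $(k_s)$. The *nonlinear α-stable Lévy process* is $X$ under
$$
\hat{\mathbb E}=\sup_{\mathbb P\in\mathfrak P}E^{\mathbb P}.
$$
This is the process with triplets $(0,0,\nu_k)$ in [2, 6], where all jumps are compensated.

We use the following part of the construction of this process by Neufeld and Nutz [10, Theorem 2.1]. Under $\hat{\mathbb E}$, the process $X$ has stationary independent increments. Hence, for bounded Lipschitz $g$, the operators $Q_tg(x)=\hat{\mathbb E}[g(x+X_t)]$ satisfy
$$
Q_{s+t}\,g=Q_sQ_t\,g. \tag{1}
$$
This is the only result on nonlinear processes that the proof takes from the literature.

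Two further facts follow directly from the definition. First, $\lambda^{-1/\alpha}X_{\lambda\,\cdot}$ has compensator $\nu_{k_{\lambda s}}(dz)\,ds$. So $\mathfrak P$ is invariant under this rescaling, and
$$
\hat{\mathbb E}[g(X_t)]=\hat{\mathbb E}[g(t^{1/\alpha}X_1)]. \tag{2}
$$
Second, estimating the compensated jumps of size at most $1$ in $L^2$, and the others in $L^1$, gives
$$
m:=\hat{\mathbb E}|X_1|\le\sqrt{\frac{\kappa}{2-\alpha}}+\frac{2\kappa}{\alpha-1}. \tag{3}
$$

### The summands

For $k\in K$ let $W_k$ be a classical random variable with mean zero. Define $\beta_k^\pm$ and $b_k$ on $(0,\infty)$ by
$$
\Pr(\pm W_k>z)=\Big(\frac{k_\pm}{\alpha}+\beta_k^\pm(z)\Big)z^{-\alpha},
\qquad b_k=|\beta_k^+|+|\beta_k^-|.
$$
Let $\xi_1,\xi_2,\dots$ be i.i.d. in Peng's sense under a sublinear expectation $\tilde{\mathbb E}$, with $\tilde{\mathbb E}[g(\xi_i)]=\sup_kE\,g(W_k)$ for Lipschitz $g$. Put $S_n=\xi_1+\dots+\xi_n$. By the definition of independence,
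$$
\tilde{\mathbb E}[g(x+S_n)]=P^ng(x),\qquad\text{where } Pg(x)=\sup_{k\in K}E\,g(x+W_k). \tag{4}
$$

### Previous results

Bayraktar and Munk [2] proved the qualitative limit theorem. Hu, Jiang and Liang [6] obtained the first rate. They assume that there are $M,C,q>0$ such that the following hold for all $k\in K$.

- **(A1)** $W_k$ has mean zero and $\beta_k^\pm$ are continuously differentiable.
- **(A2)** $\big|\int_1^\infty\beta_k^\pm(z)z^{-\alpha}dz\big|\le M$.
- **(A3)** For every $r>1$ (their $\Delta^{-1/\alpha}$), each of
$$
|\beta_k^\pm(r)|,\qquad \int_0^1|\beta_k^\pm(rz)|\,z^{1-\alpha}dz,\qquad \int_1^\infty|\beta_k^\pm(rz)|\,z^{-\alpha}dz
$$
is at most $Cr^{-\alpha q}$.

Their main theorem [6, Theorem 3.4] states that, for bounded Lipschitz $\phi$,
$$
\big|\tilde{\mathbb E}[\phi(n^{-1/\alpha}S_n)]-\hat{\mathbb E}[\phi(X_1)]\big|\le C_0\,n^{-\Gamma},
\qquad \Gamma=\min\Big\{\frac14,\frac{2-\alpha}{2\alpha},\frac q2\Big\}. \tag{5}
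$$
Their proof follows the method of Krylov [8, 9] and Barles–Jakobsen [1]. It proves time regularity of a discrete scheme by truncation and mollifies in space and time. It then applies comparison principles for the scheme and for viscosity solutions of the limit equation.

Jiang [7] streamlined this method and extended it to $\alpha\in(0,2)$, assuming a consistency condition and a uniform moment bound for the normalised sums. Jiang's bounds improve the rates in examples from [6] and do not impose the cap $1/4$. The scheme method is extended further in [13]. Blessing, Jiang, Kupper and Liang [3] developed a general version for convex monotone semigroups that avoids viscosity solutions. Both [3] and [7] still rely on time regularity and space-time mollification.

For the Gaussian limit, Song [11] uses a replacement argument. It rests on a regularity theorem for the nondegenerate $G$-heat equation.

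### What is new

Our only hypothesis on the centred variables $W_k$ is that, for some $B,q>0$,
$$
\rho(r):=\sup_{k\in K}\int_0^\infty\Big(1\wedge\frac zr\Big)\frac{b_k(z)}{z^{\alpha}}\,dz\le B\,r^{1-\alpha(1+q)}
\qquad\text{for all } r\ge1. \tag{T}
$$
The integral bounds in (A3) imply (T) with $B=4C$. For $r>1$, substitute $z\mapsto rz$. For $r=1$, use $\rho(1)\le r\rho(r)$ and let $r\downarrow1$.

Set
$$
p=\min\{2,\alpha(1+q)\},\qquad
\gamma=\frac1\alpha-\frac1p=\min\Big\{\frac{2-\alpha}{2\alpha},\frac{q}{\alpha(1+q)}\Big\},
$$
$$
a=\frac{\kappa}{\alpha(\alpha-1)(2-\alpha)},\qquad D=B+a\,m^{2-\alpha}.
$$

**Theorem 1.** *Assume (T). For every bounded Lipschitz $\phi$ and every $n\ge1$,*
$$
\big|\tilde{\mathbb E}[\phi(n^{-1/\alpha}S_n)]-\hat{\mathbb E}[\phi(X_1)]\big|
\le 2(1+D)\operatorname{Lip}(\phi)\,n^{-\gamma}.
$$

This contains (5). If $p=2$, then $\gamma=(2-\alpha)/(2\alpha)\ge\Gamma$. If $p<2$, then $\gamma=q/p>q/2\ge\Gamma$.

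The main contribution is the proof, given in full in Section 2. It compares the operators $P$ and $Q_1$ directly and smooths only in space, so the limit equation never appears. Section 3 recovers the uniform error bound for the scheme in [6], including its explicit constant. Section 4 shows that $\gamma$ is optimal under (A1)–(A3).

The ingredients have classical sources. Step-by-step replacement is the method of Lindeberg and Trotter. Inequality (6) below is an operator form of Krylov's observation that averages of supersolutions are supersolutions, and its use in both directions goes back to [1, 8]. For a single probability measure, Lindeberg's method was applied to stable limits in [5], and estimates of the type (8)–(9) appear in Stein's method for stable laws [4, 12].

## 2. Proof of Theorem 1

Write $Q=Q_1$, and let $\|\cdot\|$ be the supremum norm. Let $\mathcal F$ be the set of bounded $1$-Lipschitz functions on $\mathbb R$. For $r>0$ let
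$$
\mathcal F_r=\{f\in\mathcal F\cap C^2:\ \|f''\|\le1/r\}.
$$
Both $P$ and $Q$ have the form $g\mapsto\sup_\mu\int g(\cdot+z)\,\mu(dz)$, where $\mu$ ranges over a family of probability measures. So they are monotone, commute with adding constants, and map $\mathcal F$ into itself.

**Lemma 2 (smoothing).** *Suppose $\|Pf-Qf\|\le\eta$ for all $f\in\mathcal F_r$. Then*
$$
\|P^ng-Q^ng\|\le2r+n\eta\qquad\text{for all } g\in\mathcal F,\ n\ge0.
$$

*Proof.* Let $N$ be standard normal and put $Hg(x)=E\,g(x+rN)$. For $g\in\mathcal F$ we have $\|Hg-g\|\le r$. Also $Hg\in\mathcal F_r$, because $(Hg)''(x)=r^{-1}E[g'(x+rN)N]$.

A supremum of averages is at most the average of the suprema. So by Fubini's theorem,
$$
QHg\le HQg. \tag{6}
$$
Hence $PHg\le QHg+\eta\le HQg+\eta$ for every $g\in\mathcal F$. Applying this successively to $g,Qg,Q^2g,\dots$ gives $P^nHg\le HQ^ng+n\eta$. Therefore
$$
P^ng\le P^nHg+r\le HQ^ng+n\eta+r\le Q^ng+n\eta+2r.
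$$
The same argument applies with $P$ and $Q$ exchanged. ∎

**Lemma 3 (one step).** *For $f\in\mathcal F_r$,*
$$
\|Pf-Qf\|\le2\rho(r)+\frac{2a\,m^{2-\alpha}}{r}.
$$

*Proof.* Put
$$
\delta_yf(x)=f(x+y)-f(x)-yf'(x),\qquad L_kf(x)=\int\delta_yf(x)\,\nu_k(dy).
$$
We show that both $Pf$ and $Qf$ are close to $f+\sup_kL_kf$.

For $z>0$ let $d_\pm(x,z)=\pm\big(f'(x\pm z)-f'(x)\big)$. Since $|f'|\le1$ and $|f''|\le1/r$,
$$
|d_\pm(x,z)|\le2\Big(1\wedge\frac zr\Big),\qquad
|d_\pm(x+y,z)-d_\pm(x,z)|\le\frac2r\,(z\wedge|y|). \tag{7}
$$
For $y>0$ we have $\delta_{\pm y}f(x)=\int_0^yd_\pm(x,z)\,dz$. Fubini's theorem and $EW_k=0$ therefore give
$$
L_kf(x)=\sum_\pm\int_0^\infty d_\pm(x,z)\,\frac{k_\pm}{\alpha z^\alpha}\,dz,
$$
$$
E f(x+W_k)-f(x)=\sum_\pm\int_0^\infty d_\pm(x,z)\Pr(\pm W_k>z)\,dz.
$$

*The operator $P$.* By the first bound in (7), the two right-hand sides differ by at most $2\rho(r)$. Taking suprema over $k$,
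$$
\big\|Pf-f-\sup_kL_kf\big\|\le2\rho(r). \tag{8}
$$

*The operator $Q$.* By (7), $L_kf$ is bounded uniformly in $k$, and
$$
|L_kf(x+y)-L_kf(x)|\le\frac{2\kappa}{\alpha r}\int_0^\infty\frac{z\wedge|y|}{z^\alpha}\,dz=\frac{2a}{r}\,|y|^{2-\alpha}. \tag{9}
$$
For $\mathbb P\in\mathfrak P$, Itô's formula gives
$$
E^{\mathbb P}f(x+X_1)-f(x)=E^{\mathbb P}\int_0^1L_{k_s}f(x+X_s)\,ds.
$$
The local martingale term has mean zero because it is bounded on $[0,1]$, as $f$ and $L_kf$ are bounded.

For $s\le1$, Jensen's inequality and (2) give $E^{\mathbb P}|X_s|^{2-\alpha}\le m^{2-\alpha}$. So by (9),
$$
\Big|E^{\mathbb P}f(x+X_1)-f(x)-E^{\mathbb P}\int_0^1L_{k_s}f(x)\,ds\Big|\le\frac{2a\,m^{2-\alpha}}{r}.
$$
The supremum over $\mathbb P$ of $E^{\mathbb P}\int_0^1L_{k_s}f(x)\,ds$ equals $\sup_kL_kf(x)$. Indeed, $k_s$ takes values in $K$, and every constant $k_s\equiv k\in K$ occurs, with $X$ a classical Lévy process. Hence
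$$
\big\|Qf-f-\sup_kL_kf\big\|\le\frac{2a\,m^{2-\alpha}}{r}.
$$
Together with (8), this proves the lemma. ∎

*Proof of Theorem 1.* Let $r\ge1$. By Lemma 3 and (T), we may take $\eta=2Dr^{1-p}$ in Lemma 2. By (1), $Q^n=Q_n$. By positive homogeneity, every bounded Lipschitz $g$ then satisfies
$$
\|P^ng-Q_ng\|\le2r\,\big(1+Dnr^{-p}\big)\operatorname{Lip}(g). \tag{10}
$$
Take $r=n^{1/p}$ and $g(y)=\phi(n^{-1/\alpha}y)$. The right-hand side becomes $2(1+D)\operatorname{Lip}(\phi)\,n^{-\gamma}$. By (4) and (2),
$$
P^ng(0)=\tilde{\mathbb E}[\phi(n^{-1/\alpha}S_n)],\qquad Q_ng(0)=\hat{\mathbb E}[\phi(X_1)].
$$
This proves the theorem. ∎

## 3. The approximation scheme and the constant

Hu, Jiang and Liang deduce (5) from a uniform error bound for a numerical scheme [6, Theorem 5.1]. That bound also follows from (10).

For $\Delta\in(0,1)$ their scheme is
$$
u_\Delta(t,x)=\phi(x)\quad(t<\Delta),\qquad
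u_\Delta(t,x)=\tilde{\mathbb E}[u_\Delta(t-\Delta,x+\Delta^{1/\alpha}\xi_1)]\quad(t\ge\Delta).
$$
It approximates $u(t,x)=\hat{\mathbb E}[\phi(x+X_t)]$. By [10], this function is the viscosity solution of $\partial_tu=\sup_kL_ku$ with $u(0,\cdot)=\phi$, although we do not use that fact.

**Corollary 4.** *Assume (T). For all bounded Lipschitz $\phi$ and all $(t,x)\in[0,T]\times\mathbb R$,*
$$
|u(t,x)-u_\Delta(t,x)|\le(m+2+2TD)\operatorname{Lip}(\phi)\,\Delta^{\gamma}.
$$

*Proof.* Write $t/\Delta=n+s$ with $n$ an integer and $0\le s<1$. Put $g(y)=\phi(x+\Delta^{1/\alpha}y)$. Then $u_\Delta(t,x)=P^ng(0)$ and $u(t,x)=Q_nQ_sg(0)$. Moreover,
$$
\|Q_nQ_sg-Q_ng\|\le\|Q_sg-g\|\le m\operatorname{Lip}(\phi)\,\Delta^{1/\alpha}.
$$
Now apply (10) with $r=\Delta^{-1/p}$, for which $nr^{-p}=n\Delta\le T$. ∎

**Remark.** Under (A1)–(A3), with $B=4C$, this constant is no larger than the constant $C_0=L_0\vee U_0$ of [6]. There
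$$
U_0=\operatorname{Lip}(\phi)\Big[m+M_\xi+4(1+I_\Delta)+2TM_\zeta(1+I_\Delta)\big(2(1+M_\xi)+4M+26C\big)\Big],
$$
where $M_\xi=\tilde{\mathbb E}|\xi_1|$. By their definitions, the mollifier constant $M_\zeta$ is at least $1$, and $I_\Delta$ is at least the right-hand side of (3).

Integrate the inequality
$$
\frac{k_-+k_+}{\alpha z^{\alpha}}\le\Pr(|W_k|>z)+\frac{b_k(z)}{z^{\alpha}}
$$
against $1\wedge z$. This gives $a\le M_\xi+4C$. Since $m^{2-\alpha}\le1+m\le1+I_\Delta$, we get $D\le(1+I_\Delta)(M_\xi+8C)$. Hence $(m+2+2TD)\operatorname{Lip}(\phi)\le U_0$.

## 4. The exponent is optimal

This section is not needed for Theorem 1.

Unless $K=\{0\}$, condition (T) forces $q\le(2-\alpha)/\alpha$. Indeed, $\beta_k^\pm(0+)=-k_\pm/\alpha$, so $r\rho(r)\ge\rho(1)>0$ for all $r\ge1$. The next result therefore covers every possible $q$.

**Proposition 5.** *Let $0<q\le(2-\alpha)/\alpha$ and $K=(0,\alpha/4)^2$. There are variables $(W_k)_{k\in K}$ satisfying (A1)–(A3), and a constant $c>0$, such that for all $n\ge1$,*
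$$
\sup_{\phi\in\mathcal F}\big|\tilde{\mathbb E}[\phi(n^{-1/\alpha}S_n)]-\hat{\mathbb E}[\phi(X_1)]\big|\ge c\,n^{-\gamma}.
$$

*Proof.* Here $p=\alpha(1+q)\in(\alpha,2]$.

*Construction.* Let $V$ have characteristic function $e^{-|t|^p}$. It has a continuous density and satisfies $\Pr(V>z)=O(z^{-p})$. If $p=2$, it is Gaussian.

Let $Z$ be centred and bounded below, with a continuous density and $\Pr(Z>z)=z^{-\alpha}$ for $z\ge2$. To obtain such a $Z$, extend the tail density linearly to zero on $[1,2]$. Then put the remaining mass in a continuous bump of half-width $1$, placed so that the mean is zero.

Let the law of $W_k$ be the mixture of the laws of $Z$, $-Z$ and $V$ with weights
$$
\frac{k_+}{\alpha},\qquad\frac{k_-}{\alpha},\qquad\theta_k=1-\frac{k_++k_-}{\alpha}\ge\frac12.
$$
Then (A1) holds. Beyond a threshold independent of $k$, we have $\beta_k^\pm(z)=\theta_kz^\alpha\Pr(V>z)$. Below that threshold, $b_k$ is uniformly bounded. So, for all $k$ and all $z>0$,
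$$
b_k(z)\le c_1z^{\alpha-p}\quad\text{if } p<2,\qquad b_k(z)\le c_1e^{-z}\quad\text{if } p=2.
$$
In either case, (A2) and (A3) follow by direct integration.

*The limit.* Let $\phi_R(x)=-(|x|\wedge R)$, which belongs to $\mathcal F$. Taking constant $k_s\equiv k\to0$ and applying (3) to the set $\{k\}$ shows that $\hat{\mathbb E}[\phi_R(X_1)]=0$.

*The sums.* Put $Ah(x)=\frac12h(x)+\frac12E\,h(x+V)$. Each $W_k$ is an equal mixture of $V$ and a centred law. Jensen's inequality therefore gives $Ph\le Ah$ for concave Lipschitz $h$. Since $A$ preserves this class, $P^nh\le A^nh$.

Take $h=-|\cdot|$, and let $J$ be binomial with parameters $n$ and $1/2$. By the stability of $V$ and the inequality $J^{1/p}\ge n^{1/p-1}J$,
$$
\tilde{\mathbb E}[-|S_n|]\le A^nh(0)=-E[J^{1/p}]\,E|V|\le-\tfrac12n^{1/p}E|V|.
$$
Finally, $\phi_R(x)=-|x|+(|x|-R)^+$, so subadditivity gives
$$
\tilde{\mathbb E}[\phi_R(n^{-1/\alpha}S_n)]\le-\tfrac12E|V|\,n^{-\gamma}+n\sup_kE\big(n^{-1/\alpha}|W_k|-R/n\big)^+.
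$$
The last term tends to $0$ as $R\to\infty$, because the $W_k$ are mixtures of three fixed integrable laws. The claim follows with $c=\frac12E|V|$. ∎

The example uses intensities arbitrarily close to zero, which [6] allows. We do not claim that $\gamma$ is optimal when $K$ is bounded away from zero. For a single stable law, faster rates are known [4, 12].

## References

1. G. Barles and E. R. Jakobsen, *On the convergence rate of approximation schemes for Hamilton–Jacobi–Bellman equations*, M2AN Math. Model. Numer. Anal. 36 (2002), 33–54.
2. E. Bayraktar and A. Munk, *An α-stable limit theorem under sublinear expectation*, Bernoulli 22 (2016), 2548–2578.
3. J. Blessing, L. Jiang, M. Kupper and G. Liang, *Convergence rates for Chernoff-type approximations of convex monotone semigroups*, arXiv:2310.09830.
4. P. Chen, I. Nourdin and L. Xu, *Stein's method for asymmetric α-stable distributions, with application to the stable CLT*, arXiv:1808.02405.
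5. P. Chen and L. Xu, *Approximation to the stable law by Lindeberg principle*, arXiv:1809.10864.
6. M. Hu, L. Jiang and G. Liang, *On the rate of convergence for an α-stable central limit theorem under sublinear expectation*, arXiv:2107.11076.
7. L. Jiang, *Error estimates for the robust α-stable central limit theorem under sublinear expectation by discrete approximation method*, arXiv:2310.02134.
8. N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations*, St. Petersburg Math. J. 9 (1998), 639–650.
9. N. V. Krylov, *On Shige Peng's central limit theorem*, Stochastic Process. Appl. 130 (2020), 1426–1434.
10. A. Neufeld and M. Nutz, *Nonlinear Lévy processes and their characteristics*, Trans. Amer. Math. Soc. 369 (2017), 69–95.
11. Y. Song, *A Berry–Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem*, arXiv:2610.15419.
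12. L. Xu, *Approximation of stable law in Wasserstein-1 distance by Stein's method*, Ann. Appl. Probab. 29 (2019), 458–504.
13. *Probabilistic approximation of fully nonlinear second-order PIDEs with convergence rates for the universal robust limit theorem*, arXiv:2506.18374.
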